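# Van Kampen theorems and a simplicial formula for the Legendrian contact algebra in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a chain-level van Kampen theorem for the Legendrian contact algebra of every closed Legendrian in a 1-jet space. There is no restriction on the dimension or on the front singularities, and any finite number of overlapping pieces is allowed. For fronts with only cusp edges, in any dimension, we also compute the pieces and their gluing over $\mathbb F_2$. The contact algebra is stable tame isomorphic to an explicit algebra read off from a triangulation of the front diagram.

## 1. Introduction

Let $N$ be an $n$-manifold without boundary and $L\subset J^1N=T^*N\times\mathbb R$ a closed Legendrian for $dz-y\,dx$. Write $\pi$ for the projection to $N$, and $A(L)$ for the Legendrian contact (Chekanov–Eliashberg) differential graded algebra, or DGA [Ch, EES].

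### 1.1. Previous results

* Sivek [Si] proved a van Kampen theorem for knots in $\mathbb R^3$. The algebra of the dividing line is explicit: $\partial a_{pq}=\sum_r a_{pr}a_{rq}$.
* Harper and Sullivan [HS] proved a van Kampen theorem for a cut along a hypersurface, assuming that $n\le2$ or that the front has only cusp edges. They do not compute the pieces. Lowell [Lo] proved a version that includes exact Lagrangian cobordisms.
* Rutherford and Sullivan [RS] computed the pieces for $n=2$. They give a cellular formula over $\mathbb F_2$ for the DGA of any generic Legendrian surface, up to stable tame isomorphism.
* Asplund–Ekholm [AE] and Asplund [As] proved pushout and descent theorems in all dimensions for Weinstein handle presentations, parallel to sectorial descent [GPS]. The descent theorem of [As] is a quasi-isomorphism over a field, and an isomorphism below a given action. Its pieces are again defined by holomorphic curves.
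* Liu [Li] proved a Morita equivalence between a category of Legendrians in $J^1N$ equipped with representations and a category of sheaves.

To my knowledge, no general combinatorial presentation of the DGA was known for $n\ge3$, even for fronts with only cusp edges.

### 1.2. Van Kampen for all Legendrians

Let $U_1,\dots,U_m\subset N$ be closed domains with compact smooth boundaries $h_i$. They are in *general position* if, for every nonempty $S\subset\{1,\dots,m\}$:

* the $h_i$, $i\in S$, meet transversally in a submanifold $h_S$;
* $\pi|_L$ is transverse to $h_S$;
* restriction of 1-jets $L\cap\pi^{-1}(h_S)\to J^1h_S$ is injective.

This is a generic condition (Lemma 2.1).

**Theorem A.** *Let $L$ be any closed chord-generic Legendrian in $J^1N$. Let the $U_i$ be in general position, and let $O$ be a neighbourhood of $\bigcup h_i$. There are a chord-generic Legendrian $L'$, obtained from $L$ by an isotopy supported over $O$, and a regular almost complex structure with the following properties.*

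*If $V$ is built from the $U_i$ by unions and intersections, the chords of $L'$ over $V$ generate a sub-DGA $A(V)\subset A(L')$. For any two such sets, the inclusions form a pushout of DGAs:*
$$A(V\cup W)=A(V)*_{A(V\cap W)}A(W).$$
*If the $U_i$ cover $N$, then $A(L')=\operatorname{colim}_{S\ne\emptyset}A(\bigcap_{i\in S}U_i)$. This holds over every coefficient ring for which the DGA is defined, including $\mathbb Z[H_1(L)]$ for spin $L$.*

Taking $U_1,U_2$ to be thickenings of the two sides of a hypersurface gives the main theorem of [HS] with its hypothesis removed. The cuts may pass through front singularities of any type.

### 1.3. The explicit formula

Now suppose that the front has only cusp edges, that is, $\pi|_L$ has only folds. For $n\geq3$ this is exactly the hypothesis of [HS]. It can be arranged by an isotopy whenever there is no homotopical obstruction [AG].

Near a fold point $P$ there are two sheets $P^\pm$ with heights $f_P\pm t_P^{3/2}$, where $dt_P\neq0$. We make the following assumption.

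**(G)** $N$ is closed, and $N$ and $L$ are real analytic. At each $x\in N$, the covectors $dt_P$ of the fold points over $x$ are linearly independent. They remain so after adjoining $y(a)-y(b)$, for any one pair of distinct points $a,b\in L$ over $x$ with $z(a)=z(b)$.

This loses no generality. The independence conditions are open and dense by transversality. Legendrians admit analytic approximations [CE, Cor. 6.25]. Finally, $N$ can be replaced by the double of a compact domain containing $\pi(L)$ in its interior, because the flow trees that compute the DGA lie in $\pi(L)$.

Call a subanalytic triangulation of $N$ *compatible* if, over each open simplex, or *cell*, $e$:

* $L$ is a disjoint union of continuous sections, called sheets;
* each sheet consists wholly of regular points or wholly of fold points of $\pi$;
* the height difference of any two sheets has constant sign ($+$, $0$ or $-$).

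Such triangulations exist by cell decomposition and the triangulation theorem [DM].

Let $S(e)$ and $\Sigma(e)$ be the sets of regular and fold sheets over $e$. Write $p>_eq$ if $p,q\in S(e)$ and $p$ is strictly higher than $q$. Write $e\le e'$ if $e$ is a face of $e'$. In that case $S(e)\subset S(e')$ by continuation, and the other elements of $S(e')$ come in pairs $P^\pm$ with $P\in\Sigma(e)$ (see §3).

Let $T$ be the barycentric subdivision. Its simplices are the chains $\sigma=(e_0<\dots<e_k)$. Fix a Maslov potential $\mu$, with values in a cyclic group and $\mu(P^+)=\mu(P^-)+1$.

**Definition.** $B$ is the free unital $\mathbb F_2$-algebra on the generators
$$x^\sigma_{pq}\qquad\big(\sigma=(e_0<\dots<e_k),\ \ p>_{e_k}q\big),\qquad |x^\sigma_{pq}|=\mu(p)-\mu(q)+k-1.$$
For $e\ge e_k$, let $X_\sigma$ be the $S(e)\times S(e)$ matrix with entries $x^\sigma_{pq}$ where these exist and $0$ elsewhere, with two modifications:

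* if $k=1$, add the identity matrix;
* if $k=0$, put $1$ in each position $(P^+,P^-)$ with $P\in\Sigma(e_0)$.

With all matrices indexed by $S(e_k)$, set
$$\partial X_{e_0\dots e_k}=\sum_{i=1}^{k-1}X_{e_0\dots\widehat{e_i}\dots e_k}+\sum_{i=0}^{k}X_{e_0\dots e_i}X_{e_i\dots e_k}.\tag{1}$$

For a subcomplex $K\subset T$, the generators with $\sigma\in K$ generate a sub-DGA $B(K)$. For a vertex $e$, the algebra $I(e):=B(e)$ is Sivek's line algebra for the order $>_e$. Equation (1) is the twisting cochain equation of parametrized Morse theory [Ig]. For $k\le2$ it has the form used in [RS].

**Theorem B.** *Let $n\geq 1$ be arbitrary, and let $L$ have only cusp edges and satisfy (G). For every compatible triangulation, $A(L;\mathbb F_2)$ is stable tame isomorphic to $B$.*

*More precisely, there are a Legendrian $L'$ isotopic to $L$ and neighbourhoods $U_K$ of the subcomplexes $K\subset T$ such that:*

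1. *The chords over $U_K$ generate a sub-DGA $A(K)\subset A(L')$, and $A(K\cup K')=A(K)*_{A(K\cap K')}A(K')$.*
2. *A single DGA map $\Phi:A(L')\to B$ restricts to a quasi-isomorphism $A(K)\to B(K)$ for every $K$. Moreover, $A(K)$ and $B(K)$ are stable tame isomorphic.*
3. *For $\sigma=(e_0<\dots<e_k)$, the piece $A(\sigma)$ is stable tame isomorphic to $I(e_0)$.*

So in every dimension the DGA is glued from Sivek's line algebras. It depends only on the face poset, the sheets with their incidences and orders, and the Maslov potential.

For example, take the standard Legendrian $n$-sphere, which has two sheets over a disc $D^n$. The linear part of (1) is the relative chain complex of $(D^n,\partial D^n)$. After cancellation, one generator of degree $n$ remains, as expected.

The new range of Theorem B is $n\ge3$. For $n=2$, [RS] also treats swallowtails, which we do not. The proofs of Theorems A and B are independent.

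## 2. Proof of Theorem A

Put $\lambda=y\,dx$ and $\omega=-d\lambda$. We use the following from [EES, Thm. 1.1, Prop. 2.3]. Consider compatible almost complex structures that have finite geometry at infinity, and that are standard near each double point in coordinates making the two branches real analytic. The regular ones are dense among these. Each regular one defines the DGA, whose stable tame isomorphism class is a Legendrian isotopy invariant.

We also use the monotonicity lemma, with and without Lagrangian boundary [Sik].

The argument is a version of the integrated maximum principle [AS, Lemma 7.2]. It uses the relation between conical Legendrians and cylindrical Lagrangians from [EHK]. The main point is to find one almost complex structure that works for all the cuts at once.

**Lemma 2.1.** *For smooth functions $\rho_i$, the hypersurfaces $h_i=\{\rho_i=\delta_i\}$ satisfy the general position conditions for almost all $(\delta_i)$.*

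*Proof.* The two transversality conditions follow from Sard's theorem.

Suppose distinct points $a,b\in L$ have the same restriction to $h_S$. Then they have the same base point and height, and $0\ne y(a)-y(b)\in\operatorname{span}(d\rho_i:i\in S)$. Take local generating families $G(x,u)$ and $G'(x,u')$ near $a$ and $b$. At the corresponding point $(x,u,u')$ we have $G=G'$ and $d(G-G')=y(a)-y(b)$.

So this is a smooth point of the hypersurface $\{G=G'\}$, and a critical point of $(\rho_i)_{i\in S}$ on that hypersurface. Countably many generating families cover $L$, so Sard's theorem applies again. ∎

**Step 1: making $L$ a product near the cuts.** Choose compatible collars $\{|t_i|<5\varepsilon\}\subset O$, with $U_i=\{t_i\le0\}$ in the $i$-th collar and $3m\varepsilon<1$. Compatible means that the collar vector fields $\partial_i$ commute and satisfy $\partial_it_j=\delta_{ij}$ on overlaps. Put $y_i=y(\partial_i)$.

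Let $k$ be a smooth function with $k=0$ on $[-3\varepsilon,3\varepsilon]$, with $k'>0$ elsewhere, and with $k(t)=t$ for $|t|\ge4\varepsilon$. Let $\kappa_s:N\to N$ replace each $t_i$ by $(1-s)t_i+sk(t_i)$. Set
$$L_s=\{(x,d\kappa_s^*y,z):(\kappa_s(x),y,z)\in L\},\qquad 0\le s\le1.$$

For $s<1$, $\kappa_s$ is a diffeomorphism. Where $d\kappa_1$ is singular, its image is a tangent space of some $h_S$. So $\kappa_s$ is always transverse to $\pi|_L$, and the fibre products $N\times_{\kappa_s}L$ form a smooth family of closed manifolds.

Their maps to $J^1N$ are injective by general position. They are also immersions. Indeed, a kernel vector is a vertical tangent vector $\dot y$ of $L$ that annihilates $\operatorname{im}d\kappa_s$. It annihilates $d\pi(TL)$ because $L$ is Legendrian, so it vanishes by transversality.

Thus $L_s$ is a Legendrian isotopy, and $y_i=0$ on $L_1$ over $\{|t_i|\le3\varepsilon\}$.

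**Step 2: tilting.** Choose $\beta$ supported in $(-3\varepsilon,3\varepsilon)$, with $|\beta|\le3\varepsilon$ and $\beta(t)=-t$ for $|t|\le2\varepsilon$. Put
$$\psi=1+\sum_i\beta(t_i)>0.$$
Let $L'$ be obtained by dividing the front of $L_1$ by $\psi$. That is, apply $(x,y,z)\mapsto(x,\ y/\psi-z\,d\psi/\psi^2,\ z/\psi)$.

Over $\{|t_i|<2\varepsilon\}$ we have $\partial_i\psi=-1$, and hence
$$z=H_i\ \text{ on }L',\qquad\text{where } H_i:=\psi y_i.\tag{2}$$
Since $H_i$ is a function on $T^*N$, there are no chords over this region. Put $C_i=\{|t_i|\le\varepsilon\}$. Make $L'$ chord generic by a small perturbation supported over $O\setminus\bigcup C_i$.

**Step 3: the almost complex structure.** Let
$$\alpha_i=dH_i-\lambda=\psi\,dy_i+y_i\,d\psi-\lambda.$$
Where $|t_i|,|t_j|<2\varepsilon$, we have $\alpha_i(\partial/\partial t_j)=-y_i-y_j$ in collar coordinates. This is symmetric in $i$ and $j$. The Poisson pairings of covectors are therefore
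$$\{dt_i,dt_j\}=0,\qquad\{dt_i,\alpha_j\}=\psi\delta_{ij},\qquad\{\alpha_i,\alpha_j\}=0.$$
So the pairs $(dt_i,\alpha_i/\psi)$ extend locally to a symplectic coframe. Hence locally there is a compatible $J$ satisfying, for all $i$ simultaneously,
$$dt_i\circ J=-\alpha_i/\psi\quad\text{over }C_i.\tag{3}$$

In terms of the metric $\omega(\cdot,J\cdot)$, condition (3) says two things. The subspace $\ker dt_i\cap\ker\alpha_i$ is orthogonal to its symplectic complement, and the metric on that complement is $dt_i^2+(\alpha_i/\psi)^2$. These conditions on a metric are convex, and polar decomposition of any metric satisfying them gives a compatible $J$ satisfying (3). So the local choices can be patched.

Let $Q\subset T^*N$ be a compact neighbourhood of the zero section over $\pi(L')$. Take $J$ satisfying (3) on $Q$ and of finite geometry at infinity.

Shrink $L'$ by a fibre dilation $(y,z)\mapsto(cy,cz)$, which preserves (2). The area of a disc with one positive puncture is at most the maximal chord length $\Lambda$, and $\Lambda\to0$ as $c\to0$. By monotonicity at points of $\partial Q$, for small $c$ all such discs lie in $Q$. The same holds for all structures close to $J$ near $\partial Q$.

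The double points lie away from the $C_i$. Near each of them, make $J$ standard in a Darboux chart in which the branches are $\mathbb R^n$ and $i\mathbb R^n$. Regular structures $J'$ now exist arbitrarily close to $J$.

**Step 4: confinement.** We claim that if $J'$ is close enough to $J$, then every $J'$-disc $u$ whose one positive puncture $a$ lies over $U_i$ stays over $U_i\cup C_i$.

Choose $\chi:N\to[0,1]$ equal to $0$ on $U_i$, equal to $1$ outside $U_i\cup\{|t_i|\le\varepsilon/2\}$, and a nondecreasing function of $t_i$ in the collar. Extend $H_i$ from the region over $C_i$ to a smooth function $H$ on $T^*N$. Put $\gamma=\chi\,(dH-\lambda)$, so that
$$d\gamma=\chi\,\omega+\chi'\,dt_i\wedge\alpha_i.$$

By (2), $H-z$ vanishes on $L'$ wherever $d\chi\neq0$. So $\gamma|_{L'}=d\big(\chi(H-z)\big)$. The function $H$ takes the same value at both ends of a chord. If the $b_j$ are the negative punctures of $u$, Stokes' theorem gives
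$$\int u^*d\gamma=\chi(a)\operatorname{len}(a)-\sum_j\chi(b_j)\operatorname{len}(b_j)\le0.$$

By (3), $(dt_i\wedge\alpha_i)(v,Jv)=\psi\,\big(dt_i(v)^2+dt_i(Jv)^2\big)\ge0$. So for any $\nu>0$ and $J'$ close enough to $J$, we have $\chi'(dt_i\wedge\alpha_i)(v,J'v)\ge-\nu\,\omega(v,J'v)$ on $Q$. Therefore
$$\int(\chi\circ u)\,u^*\omega\le\nu\Lambda.\tag{4}$$

If $u$ left $U_i\cup C_i$, it would pass through a point of $Q$ over $\{t_i=3\varepsilon/4\}$. A ball of fixed radius about such a point contains no double point, and $\chi=1$ on it. Monotonicity bounds the area of $u$ in this ball from below, uniformly for $J'$ near $J$. This contradicts (4) for small $\nu$, and the claim follows.

There are no chords over $C_i$, so each $A(U_i)$ is a sub-DGA. Hence so is each $A(V)$. These algebras are free on their sets of chords, so the pushout and colimit properties follow by defining maps on generators. Signs and coefficients played no role.

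Finally, undo the dilation and transport $J'$ with it. Then $L'=L$ outside $O$. ∎

## 3. Branches, and the algebra $B$

From now on we are in the setting of Theorem B and work over $\mathbb F_2$.

A sheet over a cell $e'$ extends continuously to $\overline{e'}$, because its cluster set at a boundary point is connected and finite. So it has a limit sheet over each face $e$. By the local normal forms, a regular sheet over $e$ is the limit of exactly one sheet over $e'$, which is regular. A fold sheet $P$ over $e$ is the limit of two regular sheets $P^+>P^-$, of one fold sheet, or of no sheet.

Thus, over the open star $\operatorname{St}(e)=\bigcup_{e'\ge e}e'$, the regular part of $L$ is a disjoint union of graphs. We call them *branches*. They are indexed by
$$\hat S(e)=S(e)\sqcup\{P^+,P^-:P\in\Sigma(e)\}.$$
The branches in $S(e)$ are defined over the whole star. For $e\le e'$ we have
$$S(e)\subset S(e')\subset\hat S(e')\subset\hat S(e),\qquad\text{and}\qquad p>_eq\ \Rightarrow\ p>_{e'}q.$$

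**Lemma 3.1.** *Formula (1) defines a differential of degree $-1$.*

*Proof.* The right side of (1) has nonzero entries only in positions $p>_{e_k}q$; for $k=2$ the two identity matrices cancel. So (1) defines a derivation, and its degree is $-1$.

Formula (1) remains true for matrices indexed by $S(e)$ with $e\ge e_k$. Indeed, all the matrices are block diagonal for the splitting into $S(e_k)$ and its complement. On the complement, every vertex gives the same square-zero matrix, every edge gives the identity, and higher simplices give zero. These values satisfy (1).

So on the faces of a fixed $\sigma$ we have $\partial X=\mathsf dX+X\cup X$, where $\mathsf d$ is the sum over inner faces. The operator $\mathsf d$ squares to zero and is a derivation of the associative product $\cup$. Hence
$$\partial^2X=\mathsf d(X\cup X)+(\mathsf dX+X\cup X)\cup X+X\cup(\mathsf dX+X\cup X)=0.\qquad∎$$

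## 4. A model for $L$

"Definable" means globally subanalytic. We use definable choice, the monotonicity theorem, and two further standard facts [DM]:

* **(D1)** A closed definable set is the zero set of a nonnegative definable $C^r$ function, for any finite $r$.
* **(D2)** If $\rho\ge0$ is continuous and definable on a compact definable set, then $\{\rho=0\}\subset\{\rho\le s\}$ is a homotopy equivalence for small $s>0$.

For each vertex $e$ of $T$, choose a definable $C^{n+3}$ function $\rho_e\ge0$ that is positive exactly on the open star of that vertex in $T$. For each $\sigma=(e_0<\dots<e_k)$, choose a compact neighbourhood $W_\sigma\subset\operatorname{St}(e_0)$ of the closed simplex $|\sigma|$.

A *pair* is an ordered pair $(a,b)$ of distinct points of $L$ over the same point of $N$. Put $f=z(a)-z(b)$ and $\xi=y(a)-y(b)$.

Fix a thin tubular neighbourhood $\{t_P\le t_0\}$ of the fold set in $L$. A *cusp pair* consists of an upper point of this neighbourhood and its lower partner. A cusp pair contains no fold point. No point is the upper member of one cusp pair and the lower member of another.

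We now choose constants $\eta$, $\delta$, $\ell$, in this order.

### The constant $\eta$

By compactness, the following holds for small $\eta>0$.

**(H)** Among pairs with $|f|\le\eta$, the cusp pairs form an open and closed set. Over $W_\sigma$, a pair with $|f|\le\eta$ is a cusp pair if and only if it lies on branches $(P^+,P^-)$ with $P\in\Sigma(e_0)$. If $p>_{e_0}q$, then $f>\eta$ on the branches $(p,q)$ over $W_\sigma$.

We also take $\eta$ small enough for the next lemma, which is a variant of [Mi, Cor. 3.4]. Let $V_x$ be the span of the $dt_P$ for the fold points $P$ over $x$.

**Lemma 4.1.** *For small $\eta$ there is no relation, at any $x\in N$, of the form*
$$c_0\,\xi(a,b)+\sum_ec_e\,d\rho_e\in V_x$$
*with the following properties: the coefficients are nonnegative and not all zero; if $c_0>0$ then $(a,b)$ is a pair over $x$ with $0\le f\le\eta$; if $c_e>0$ then $0<\rho_e(x)\le\eta$.*

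*Proof.* Otherwise, definable choice gives a definable family of such relations, one for each small $\eta=s$. After shrinking the interval, we may assume that all data are $C^1$ in $s$, that the set of positive coefficients is constant, and that the fold points over $x(s)$ form $C^1$ curves. Then $\dot x$ annihilates $V_x$.

If $c_e>0$, then $\rho_e(x(s))$ is positive and tends to $0$ as $s\to0$. So $d\rho_e(\dot x)>0$ for small $s$. If $c_0>0$, then likewise $\xi(\dot x)=\dot f\ge0$, with equality only if $f\equiv0$.

Evaluating the relation on $\dot x$ shows that all $c_e$ vanish and that $f\equiv0$. Then $\xi\in V_x$, contradicting (G). ∎

### The constant $\delta$

For $0<\delta<\eta$ put
$$\sigma(x)=\{e:\rho_e(x)>\delta\},\qquad U_\sigma=\{x:\rho_e(x)\le\delta\text{ for all }e\notin\sigma\},\qquad U_K=\bigcup_{\sigma\in K}U_\sigma.$$
For small $\delta$, the set $\sigma(x)$ is a nonempty simplex of $T$, and $x\in U_K$ if and only if $\sigma(x)\in K$. The compact neighbourhoods $U_\sigma$ shrink to $|\sigma|$ as $\delta\to0$.

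For distinct $p,q\in\hat S(e_0)$, let $E_{pq}\subset\operatorname{St}(e_0)$ be the set over which the closures of both branches are defined. Let $f_{pq}$ be their height difference on $E_{pq}$, and let $\partial E_{pq}$ be the set over which one of the two points is a fold point. Put
$$E^-_{pq}=\partial E_{pq}\cup\{f_{pq}\le0\}.$$
Both $E_{pq}$ and $E^-_{pq}$ are unions of cells and are closed in the star.

The *walls* are the hypersurfaces $\{w=0\}$, where $w=\rho_e-\delta$ or $w=t_P$. Choose $\delta$ so that, for all $\sigma,p,q$:

* **(a)** $U_\sigma\subset W_\sigma$.
* **(b)** If $f_{pq}\ge\eta/2$ somewhere on $E_{pq}\cap U_\sigma$, then $f_{pq}>0$ somewhere on $E_{pq}\cap|\sigma|$.
* **(c)** The inclusion $(E_{pq},E^-_{pq})\cap|\sigma|\subset(E_{pq},E^-_{pq})\cap U_\sigma$ is a homology isomorphism.
* **(d)** The differentials $dw$ of the walls through any point are linearly independent.

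Conditions (a)–(c) hold for all small $\delta$, by compactness and (D2). For (d), first multiply the $\rho_e$ by generic constants. Then (d) holds for almost all $\delta$, by Sard's theorem on the intersections of the fold loci and Fubini's theorem.

### The constant $\ell$

Choose $0<\ell<\eta/10$ so that:

* **(e)** The inclusion $E^-_{pq}\cap U_\sigma\subset(\partial E_{pq}\cup\{f_{pq}\le2\ell\})\cap U_\sigma$ is a homology isomorphism.

This is possible by (D2), applied to $\max(f_{pq},0)$ on $E_{pq}\cap U_\sigma$ and on $\partial E_{pq}\cap U_\sigma$, together with Mayer–Vietoris.

### The deformation

We use Ekholm's theorem [E, Thm. 1.1]. After a small perturbation of a Legendrian with only cusp edges, an open dense set of metrics is *regular*. This means that among flow trees with one positive puncture, none has negative formal dimension, and those of dimension $0$ are rigid and finite in number. For a regular metric, counting rigid trees computes the DGA.

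**Proposition 4.2.** *There are a chord-generic Legendrian embedding $L'$ of $L$, isotopic to the given one and with the same base projection, and a regular metric for $L'$, such that the height difference $F$ of pairs on $L'$ satisfies:*

* **(P0)** *$|F-f|<\ell/2$, and $F>0$ on cusp pairs.*
* **(P1)** *Every chord of $L'$ has $f>\eta/2$, and hence length greater than $4\ell$.*
* **(P2)** *On each wall $\{w=0\}$, every pair with $F\ge\ell$ has $dw(\nabla F)>0$.*

*Proof.* By (d) and a partition of unity on cometrics, there is a continuous metric in which, at every point, the differentials $dw$ of all sufficiently nearby walls are orthonormal. Fix $M>2\max|\xi|/\ell$.

For small $\varepsilon$, choose smooth functions $\theta,\theta_1:\mathbb R\to(-\varepsilon,\varepsilon)$ with $\theta'(0)=\theta_1'(0)=M$, such that:

* $\theta'\ge0$, and $\theta'$ is supported in $(-\varepsilon,\varepsilon)$;
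* $\theta_1$ is supported in $(-\varepsilon,\varepsilon)$, and $\theta_1'\ge0$ on $[0,\infty)$.

Define $g>0$ by
$$\log g=\sum_e\theta(\rho_e-\delta)+\sum_P\theta_1(t_P).$$
The second sum runs over the nearby local components of the fold locus. It is well defined because the analytic germs $t_P$ are determined by $L$.

Let $gL$ be obtained by multiplying the front by $g$. It has $F=gf$ and $dF=g\,(\xi+f\,d\log g)$. So (P0) holds for small $\varepsilon$. On a wall, orthonormality gives
$$dw(\nabla F)=g\,\big(\langle\xi,dw\rangle+Mf\big),$$
which is positive for $f\ge\ell/2$. This gives (P2).

We claim that for small $\varepsilon$, $gL$ has no chord with $f\le\eta$. Such a chord has $f>0$ and satisfies
$$\xi+f\sum_e\theta'(\rho_e-\delta)\,d\rho_e+f\sum_P\theta_1'(t_P)\,dt_P=0.\tag{5}$$
Suppose such chords exist for a sequence $\varepsilon\to0$. Pass to a subsequence whose endpoints converge to points $a,b$ over $x$. Eventually only walls through $x$ contribute to (5).

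If $a\neq b$, normalize the vector of coefficients in (5) and pass to a limit. Since the $dt_P$ are independent, the limit is a relation forbidden by Lemma 4.1.

If $a=b$, this point is a fold point $P$, and the chords lie on $(P^+,P^-)$. Then $\xi=3\sqrt{t_P}\,dt_P$ with $t_P>0$, and $\theta_1'(t_P)\ge0$. So (5) is a linear relation among the $dw$ with a positive coefficient on $dt_P$. This contradicts (d), and proves the claim.

Conditions (P0)–(P2) persist under small perturbations. For (P1), note that chords of nearby Legendrians can accumulate only at chords, because $gL$ is embedded and its Lagrangian projection is an immersion. So we may smooth $g$ and the metric, and then make the generic perturbation required by Ekholm's theorem.

Fold maps with normal crossings are stable [GG, Ch. III, §4]. Thus, after applying diffeomorphisms of $L$ and $N$ close to the identity, the base projection is again $\pi$. ∎

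Since regularity is an open condition, we may also assume that the finitely many gradient flows considered in Lemma 6.1 are Morse–Smale. Write $A=A(L')$.

## 5. The flow trees of the model

We recall the structure of rigid trees with one positive puncture $c$. See [E, Def. 3.4, Lemma 3.7, Rem. 3.8] and [DR, Lemma 2.8].

* **(T1)** Root the tree at $c$. Each edge carries a pair, with $F>0$ in its interior, and runs away from the root along $-\nabla F$. At each vertex, the incoming height equals the sum of the outgoing heights and the length of any negative puncture there. At the root, the incoming height means $\operatorname{len}(c)$.
* **(T2)** The vertices are punctures of valence one or two, $Y_0$-vertices, ends, switches and $Y_1$-vertices. At a $Y_0$-vertex, a pair $(a,b)$ splits into $(a,m)$ and $(m,b)$. A two-valent puncture is the same, with one of the three pairs a chord. At an end, the two points of the pair merge at a fold point. At a switch or a $Y_1$-vertex, some outgoing edge starts at a pair containing a fold point.
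* **(T3)** Call the ends and the negative punctures $b_j$ the *leaves*. A tree with $d$ leaves and no switches or $Y_1$-vertices has formal dimension
$$\operatorname{ind}(c)-2+d-\sum_j\operatorname{ind}(b_j),$$
where $\operatorname{ind}$ is the Morse index.

**Lemma 5.1.** *Let $\Gamma$ be a rigid tree of $L'$ with positive puncture $c$.*

1. *If $0<F\le\ell$ at a point of an edge, then the pair there is a cusp pair, and the edge terminates at an end.*
2. *$\Gamma$ has no switches and no $Y_1$-vertices.*
3. *Suppose $c$ lies over $U_\sigma$, on the branches $(p,q)$. Then there are branches $p=p_0,p_1,\dots,p_d=q$ in $\hat S(e_0)$ with the following property. The $j$-th leaf is either a chord over $U_\sigma$ on $(p_{j-1},p_j)$, or an end, in which case $(p_{j-1},p_j)=(P^+,P^-)$ for some $P\in\Sigma(e_0)$.*

*Proof.* (1) Induct on the number of vertices beyond the point. Let $v$ be the terminal vertex of the edge. By (T1) and (P1), $v$ is not a puncture, and any edges leaving $v$ have height at most $\ell$. By induction, these edges start at cusp pairs.

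Cusp pairs contain no fold points, so $v$ is not a switch or a $Y_1$-vertex. The pairs $(a,m)$ and $(m,b)$ cannot both be cusp pairs, so $v$ is not a $Y_0$-vertex. Thus $v$ is an end. The pair is a cusp pair near $v$, and by (H) it is a cusp pair all the way back to the given point.

(2) Suppose an edge starts at a pair containing a fold point $P$. By (1), its height there exceeds $\ell$. By (P2), $t_P$ strictly decreases along the edge. This is impossible, since the sheets $P^\pm$ exist only over $\{t_P\ge0\}$. The same argument excludes fold points in the interior of an edge.

(3) By (T1), the root together with the part of $\Gamma$ where $F>\ell$ is connected. By (P2) it cannot leave $U_\sigma$. By (1) it reaches every vertex other than the ends. Along each edge in this part, the pair of branches is constant.

On an edge going to an end, consider the first point where $F\le\ell$. It lies over $U_\sigma$ and carries a cusp pair. By (H), this pair lies on some $(P^+,P^-)$. The statement now follows from the splitting rule in (T2). ∎

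Part (3) shows that each $A(K)$ is a sub-DGA. The chords over $U_K$ are those with $\sigma(c)\in K$, so **part 1 of Theorem B follows.**

## 6. Local comparison

Throughout this section, $\sigma=(e_0<\dots<e_k)$ and $G$ denotes either $A$ or $B$.

Each generator of $G$ has a *label*, a *pair of branches* and an *index*:

* for a chord $c$, these are $\sigma(c)$, the branches of its upper and lower endpoints, and its Morse index;
* for $x^\tau_{pq}$, they are $\tau$, $(p,q)$ and $\dim\tau$.

If the label is a face of $\sigma$, we regard the branches as elements of $\hat S(e_0)$.

### Paths

A *step* from $p$ to $q$ over $\sigma$ is a generator of $G(\sigma)$ with pair $(p,q)$. For each $P\in\Sigma(e_0)$ we also allow a *cusp step* from $P^+$ to $P^-$, whose value is $1\in G$. A *path* is a nonempty sequence of consecutive steps.

Let $G(\sigma)_{pq}\subset G(\sigma)$ be the span of the products along paths from $p$ to $q$. Two cusp steps are never consecutive, so these paths have distinct products and form a basis.

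By Lemma 5.1(3) and formula (1), the differential of a step is a sum of paths with the same endpoints. So $G(\sigma)_{pq}$ is a complex, and $\partial$ does not decrease the number of steps. A path over a face of $\sigma$ is also a path over $\sigma$.

Order $\hat S(e_0)$ lexicographically by the heights of the closed branches at the barycentres $v_0,\dots,v_k$ of $e_0,\dots,e_k$. Use the value $-\infty$ where a branch is undefined, and break ties so that $P^+$ is above $P^-$. Call this total order $\succ_\sigma$.

*Every step goes down in $\succ_\sigma$.* This is clear for cusp steps. For a generator, $f_{pq}>0$ somewhere on $|\sigma|$. This holds by definition for $B$, and by (P1) and (b) for $A$. So $f_{pq}>0$ on some $e_i$, and by continuity $f_{pq}\ge0$ on $e_j$ for $j<i$. Hence $p\succ_\sigma q$.

### Linear parts

Let $C_G(\sigma)_{pq}$ be the quotient of $G(\sigma)_{pq}$ by the cusp step, if there is one, and by the paths with at least two steps. It is a complex whose basis is the set of generators with pair $(p,q)$.

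**Lemma 6.1.** *The homology of $C_G(\sigma)_{pq}$ is $\mathbb F_2$, in index $0$, if $p>_{e_0}q$. Otherwise it is zero.*

*Proof for $B$.* The vertices $e_i$ for which $p>_{e_i}q$ fails form an initial face $\sigma'$ of $\sigma$. It is empty exactly when $p>_{e_0}q$. The identity matrices on edges contribute the two outer faces to the linear part of (1). So $C_B(\sigma)_{pq}$ is the relative simplicial chain complex of $(\sigma,\sigma')$, which has the stated homology.

*Proof for $A$.* A tree with one leaf is a single gradient line. So $C_A(\sigma)_{pq}$ is the Morse complex of $F_{pq}$ on
$$Y_s=E\cap\{F_{pq}\ge s\},\qquad\text{where } E=E_{pq}\cap U_\sigma,$$
for any $s\in[\ell,3\ell]$.

By (P1) and (P2), $-\nabla F_{pq}$ points strictly into $Y_s$ along the walls of $U_\sigma$. It points strictly out along $\partial E_{pq}$ and along $\{F_{pq}=s\}$. (The function $F_{pq}$ is only $C^1$ along $\partial E_{pq}$. Nearby trajectories exit at once, so smoothing it there changes nothing.)

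Thus $Y_s$ and its exit set form an index pair, and the Morse complex computes its homology [Sa]. By excision this homology is $H_*(E,Z^F_s)$, where
$$Z^F_s=E\cap\big(\partial E_{pq}\cup\{F_{pq}\le s\}\big).$$
There are no critical values in $[\ell,3\ell]$, so the flow shows that $Z^F_\ell\subset Z^F_{3\ell}$ is a homology isomorphism.

Define $Z^f_s$ in the same way using $f_{pq}$. By (P0),
$$Z^f_0\subset Z^F_\ell\subset Z^f_{2\ell}\subset Z^F_{3\ell}.$$
By (e) and the previous paragraph, both composites of two consecutive inclusions are homology isomorphisms. Hence all three inclusions are. By (c), the Morse homology is therefore
$$H_*\big(E_{pq}\cap|\sigma|,\ E^-_{pq}\cap|\sigma|\big).$$

Both sets are closed unions of the sets $|\sigma|\cap e_i$, and the closure of $|\sigma|\cap e_i$ is $[v_0,\dots,v_i]$. So each is empty or an initial face. The first contains $v_0$. The second is empty exactly when it misses $v_0$, that is, when $p>_{e_0}q$. ∎

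### Maps to Sivek's algebra

Let $D^e$ be the $\hat S(e)\times\hat S(e)$ matrix over $I(e)$ with entries
$$D^e_{pq}=\begin{cases}x^e_{pq}&\text{if }p>_eq,\\1&\text{if }(p,q)=(P^+,P^-),\ P\in\Sigma(e),\\0&\text{otherwise.}\end{cases}$$
Then $\partial D^e=(D^e)^2$. Write $D=D^{e_0}$. Define an algebra map $r_\sigma:G(\sigma)\to I(e_0)$ on a generator $c$ with pair $(p,q)$ by
$$r_\sigma(c)=\begin{cases}D_{pq}&\text{if $c$ has index }0,\\0&\text{otherwise.}\end{cases}$$
It sends each step to a step or to zero, so it maps $G(\sigma)_{pq}$ to $B(e_0)_{pq}$.

**Lemma 6.2.** *$r_\sigma$ is a chain map.*

*Proof for $B$.* The map $r_\sigma$ sends vertex matrices to the corresponding diagonal block of $D$, edge matrices to the identity, and all other matrices to $0$. These values satisfy (1).

*Proof for $A$.* We first observe:

$(*)$ *If $D_{pq}\ne0$, every trajectory of $-\nabla F_{pq}$ starting over $U_\sigma$ either converges to a chord on $(p,q)$ over $U_\sigma$, or terminates at an end. The second case occurs only if $(p,q)=(P^+,P^-)$.*

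Indeed, the trajectory stays in $U_\sigma$ as long as $F>\ell$. If $p>_{e_0}q$, this holds forever by (H). If $(p,q)=(P^+,P^-)$ and $F$ reaches a value at most $\ell$, the pair is a cusp pair from then on, by (H). There are no chords at these heights, so the trajectory reaches the fold, and it does so in finite time [E, §2.2].

Let $c$ be a chord over $U_\sigma$ with pair $(p,q)$. A rigid tree contributes to $r_\sigma(\partial c)$ only if all its negative punctures have index $0$. In the notation of Lemma 5.1(3), it then contributes $\prod_jD_{p_{j-1}p_j}$. By (T3), $\operatorname{ind}(c)+d=2$, where $d\ge1$. There are three cases.

* **$\operatorname{ind}(c)\ge2$.** Nothing contributes, and $r_\sigma(c)=0$.

* **$\operatorname{ind}(c)=1$.** The contributing trees are single edges, and each contributes $D_{pq}$. Suppose $D_{pq}\neq0$. By $(*)$, both halves of the unstable manifold of $c$ are flow trees. By regularity, each terminates at a minimum or at an end. So $r_\sigma(\partial c)=2D_{pq}=0$.

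* **$\operatorname{ind}(c)=0$.** No trajectory of $-\nabla F_{pq}$ leaves $c$. So $c$ is a two-valent puncture, with edges on $(p,m)$ and $(m,q)$ for some branch $m$. Since $d=2$, each edge runs directly to a leaf, and the tree contributes $D_{pm}D_{mq}$.

  Conversely, suppose $D_{pm}D_{mq}\ne0$. Then $p>_{e_0}m>_{e_0}q$, so $m$ lies between the endpoints of $c$. The two trajectories starting at $c$ are nonconstant, because the Lagrangian projection has no triple points. By $(*)$ and regularity they converge to minima. This gives exactly one rigid tree for $m$. Therefore
$$r_\sigma(\partial c)=\sum_mD_{pm}D_{mq}=\partial D_{pq}=\partial r_\sigma(c).\qquad∎$$

For $e\le e'$, define $s:I(e')\to I(e)$ by $s(x^{e'}_{pq})=D^e_{pq}$. Then $s(D^{e'}_{pq})=D^e_{pq}$ for all $p,q\in\hat S(e')$. This is clear when $D^{e'}_{pq}\neq0$. In the remaining case, note that $D^e_{pq}\ne0$ implies $D^{e'}_{pq}\ne0$, by §3. Consequently, for each face $\tau\subset\sigma$,
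$$r_\sigma|_{G(\tau)}=s\circ r_\tau.\tag{6}$$

**Lemma 6.3.**

1. *$r_\sigma$ induces a quasi-isomorphism $C_G(\sigma)_{pq}\to C_B(e_0)_{pq}$.*
2. *The kernel of $r_\sigma:B(\sigma)_{pq}\to B(e_0)_{pq}$ is acyclic.*

*Proof.* (1) The target is $\mathbb F_2\,x^{e_0}_{pq}$ if $p>_{e_0}q$, and zero otherwise. In the first case, every generator of index $0$ is a cycle that maps to $x^{e_0}_{pq}$. Now apply Lemma 6.1.

(2) The map $r_\sigma$ is a left inverse of the inclusion $B(e_0)_{pq}\subset B(\sigma)_{pq}$. So it suffices to show that this inclusion is a quasi-isomorphism.

Filter both complexes by the number of steps. The filtration is finite, because steps go down in $\succ_\sigma$. Its associated graded is a direct sum, over sequences of branches, of tensor products of one-step complexes. A one-step complex is an extension of some $C_B(\cdot)_{p'q'}$ by the span of the cusp step, if there is one. By (1), the inclusion is a quasi-isomorphism on each one-step complex. The Künneth formula finishes the proof. ∎

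## 7. Proof of Theorem B

The next lemma is a form of Chekanov's cancellation argument [Ch].

**Lemma 7.1.** *Let $G,G'$ be DGAs over $\mathbb F_2$, free on finitely many homogeneous generators divided into levels $j=1,2,\dots$. Let $V_j,V'_j$ be the spans of the generators of level $j$. Let $G_{<j},G'_{<j}$ be the unital subalgebras generated by the lower levels. Suppose that $\Phi:G\to G'$ is a DGA map, and that*
$$\partial V_j\subset V_j\oplus G_{<j},\qquad\partial V'_j\subset V'_j\oplus G'_{<j},\qquad\Phi V_j\subset V'_j\oplus G'_{<j}.$$
*If the induced chain maps $V_j\to V_j'$ are quasi-isomorphisms, then $\Phi$ is a quasi-isomorphism, and $G$ and $G'$ are stable tame isomorphic.*

*Proof.* We first show, level by level, that a tame change of generators makes $G$ a stabilization of a sub-DGA $M$ whose generators of level $j$ form a basis of $H(V_j)$. Recall that the inclusion and the projection of a stabilization are quasi-isomorphisms [Ch].

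Suppose this has been done below level $j$. Choose a homogeneous basis $\{h_\alpha,u_\beta,v_\beta\}$ of $V_j$ with $\partial h_\alpha\in G_{<j}$ and $\partial u_\beta\in v_\beta+G_{<j}$. Replace $v_\beta$ by $\partial u_\beta$.

The element $\partial h_\alpha$ is a cycle in $G_{<j}$. So $\partial h_\alpha=m_\alpha+\partial w_\alpha$ for some homogeneous $m_\alpha\in M_{<j}$ and $w_\alpha\in G_{<j}$. Replace $h_\alpha$ by $h_\alpha+w_\alpha$ and add it to $M$. This completes the inductive step.

Do the same for $G'$, obtaining $M'$. On generators of level $j$, the composite $M\hookrightarrow G\xrightarrow{\Phi}G'\twoheadrightarrow M'$ is the isomorphism $H(V_j)\to H(V'_j)$ plus terms in $M'_{<j}$. So this composite is a tame isomorphism, and both conclusions follow. ∎

**Construction of $\Phi$.** Say that a generator has *type* $(\sigma,p,q)$ if its label is $\sigma$ and its pair is $(p,q)$. By induction on chord length, we define $\Phi(c)$ for each chord $c$ of type $(\sigma,p,q)$, so that
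$$\Phi(c)\in B(\sigma)_{pq},\qquad\partial\Phi(c)=\Phi(\partial c),\qquad r_\sigma\Phi(c)=r_\sigma(c).$$

The chords in $\partial c$ are shorter than $c$, and their labels are faces of $\sigma$. By induction, $\Phi(\partial c)$ is a cycle in $B(\sigma)_{pq}$. By (6) and Lemma 6.2,
$$r_\sigma\Phi(\partial c)=r_\sigma(\partial c)=\partial r_\sigma(c).$$
Regard $r_\sigma(c)$ as an element of $B(e_0)_{pq}\subset B(\sigma)_{pq}$. Then $\Phi(\partial c)+\partial r_\sigma(c)$ is a cycle in $\ker r_\sigma\subset B(\sigma)_{pq}$. By Lemma 6.3(2), it equals $\partial w$ for some $w$ in this kernel, of degree $|c|$. Put $\Phi(c)=r_\sigma(c)+w$.

This defines a DGA map $\Phi:A\to B$ with $\Phi(A(K))\subset B(K)$ for every $K$.

**The linear part of $\Phi$.** The map $\Phi$ sends each step to a sum of paths with the same endpoints. So it induces chain maps $C_A(\sigma)_{pq}\to C_B(\sigma)_{pq}$. These commute with $r_\sigma$, and are therefore quasi-isomorphisms by Lemma 6.3(1).

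Filter these complexes by the dimension of the label. The graded pieces are direct sums of the complexes $V_{(\tau,p,q)}$, $\tau\subset\sigma$, spanned by the generators of a single type. The top piece is $V_{(\sigma,p,q)}$. By induction on $\dim\sigma$ and the five lemma, $\Phi$ induces a quasi-isomorphism on every $V_{(\sigma,p,q)}$.

**Part 2.** Take the types as levels. Order them first by $\dim\sigma$, then by the distance between $p$ and $q$ in $\succ_\sigma$, and break ties arbitrarily.

Consider a path from $p$ to $q$ over $\sigma$ that is not a single generator of type $(\sigma,p,q)$. Each generator in it has either a smaller label, or label $\sigma$ and a smaller distance. So the hypotheses of Lemma 7.1 hold for $\Phi:A(K)\to B(K)$. This proves part 2.

Taking $K=T$ and using Legendrian isotopy invariance, we conclude that $A(L;\mathbb F_2)$ is stable tame isomorphic to $B$.

**Part 3.** Apply Lemma 7.1 to $r_\sigma:A(\sigma)\to I(e_0)$. Take as levels the pairs $(p,q)$, ordered by their distance in $\succ_\sigma$. The required quasi-isomorphisms are those of Lemma 6.3(1). ∎
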